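# Irregular KZ equations from a single conformal block

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we recover solutions of irregular Knizhnik–Zamolodchikov (KZ) equations by differentiating one scalar Coulomb gas integral. For $sl(2)$ we prove a conjecture of Gukov, Haghighat, Liu and Reshetikhin: at every height $m$ the components are given by differential operators of order $m$ acting on the Liouville block. We construct these operators explicitly and extend the result to irregular singularities of any degree. We then pass to an arbitrary simple Lie algebra and a singularity of degree one. Under explicit conditions on the level and the weights, we show that the KZ connection is irreducible and that a Toda block determines the whole KZ solution.

## 1 Introduction

A Coulomb gas conformal block is a single function, whereas a solution of the KZ equations has many components. Both are integrals over the same screening contours, and their integrands differ by a rational weight function [1]. It is natural to ask whether the single function already determines the vector. With an irregular operator at infinity, this question arises in the study of surface operators in Argyres–Douglas theories. For $sl(2)$ it was answered at height one, that is, for one screening charge, in [2]. Gukov, Haghighat, Liu and Reshetikhin [3] treated height two and conjectured that at height $m$ the components are obtained by differential operators of order $m$.

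Integral solutions of irregular KZ equations have a longer history. They were found in degree one in [4] for $sl(2)$ and in [5] for every simple Lie algebra, and in higher degree for $sl(2)$ in [6]. Matsuo's correspondence [7] reduces KZ systems of Weyl group type to scalar equations. The KZ–BPZ correspondence [8, 9] uses separation of variables and introduces additional degenerate fields. Sun [10] recently established an irregular version of it for $sl(2)$ with spin-$\frac12$ insertions. The closest work in higher rank is that of G. Y. Liu [11]. It treats $sl(n)$ in any degree, with a fundamental degenerate field and one screening charge for each simple root.

Our goal is to allow arbitrarily many screening charges and to use only derivatives of the original block. For $sl(2)$ we use integration by parts, in the tradition of [12, 13]. In higher rank there are far more components than derivatives of order $m$, and a different argument is needed. We show that the linear relations among Toda blocks form a subspace invariant under the homogeneous parts of the quantum $R$-matrix, and we then determine all such subspaces. The description of quantum groups by screening contours goes back to [14, 15], and contours running to an irregular point appear in [16]. The relation between Stokes matrices and $R$-matrices is known from [17, 18]; we derive the form of it that we need. For related work, see [19] on irregular KZ monodromy and [20] on generic irreducibility of the Casimir connection.

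### 1.1 Summary of results

Section 2 concerns the Liouville integral $\phi$ with $m$ screening charges and arbitrary complex weights $k_1,\dots,k_N$. Let $\phi^{(\mathbf m)}$ be the KZ component labelled by $\mathbf m=(m_1,\dots,m_N)$, where $\sum m_j=m$. Theorem 1 gives
$$
(-1)^m\,m!\prod_{j=1}^N k_j(k_j-1)\cdots(k_j-m_j+1)\;\phi^{(\mathbf m)}=D_{\mathbf m}\,\phi ,
$$
where $D_{\mathbf m}$ is an operator of order $m$ defined by the recursion (2.8). This proves the conjecture of [3] in the normalization used there at height two, for every $b\ne0$. Theorem 2 extends it to every degree $r$.

Sections 3 and 4 concern a simple Lie algebra $\mathfrak g$ and the degree one KZ equation on a weight space $W$. We assume that the shifted level $\kappa$ is not rational, and impose explicit conditions on the irregular parameter and the highest weights. These allow arbitrary degenerate fields together with two non-resonant fields, and also degenerate fields alone if there are enough of them. Theorem 3 then states:

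- the Toda blocks span a space of dimension exactly $\dim W$;
- every component of the KZ solution is obtained from the Toda block by a differential operator in the positions;
- the KZ connection is irreducible.

In Section 5 we extend the reconstruction to all but finitely many levels. We also show that order $m$ is optimal for $sl(2)$ and in general insufficient in higher rank.

## 2 Liouville blocks at arbitrary height

In this section we prove the conjecture of [3]. We first derive two identities valid in any degree, and then treat degree one and higher degree in turn.

### 2.1 Insertions

Let $V(w)=\sum_{l=1}^r\Lambda_lw^l$ with $\Lambda_r\neq0$, let $b\neq 0$ and $k_j\in\mathbb C$, and put
$$
\phi=\int_\Gamma A\,d^mw,\qquad A=e^{\sum_aV(w_a)/b^2}\prod_{a<a'}(w_a-w_{a'})^{-2/b^2}\prod_{a,j}(w_a-z_j)^{k_j/b^2}. \tag{2.1}
$$
Here $\Gamma$ is any twisted cycle which avoids the singular hyperplanes and along which $A$ decays exponentially at infinity. We write $x_j(w)=1/(w-z_j)$ and $z_{ij}=z_i-z_j$.

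For a list $G=(g_1,\dots,g_n)$ of rational functions with poles only at the $z_j$ and at infinity, define
$$
[G]=\int_\Gamma A\sum_{a_1,\dots,a_n\ \mathrm{distinct}}g_1(w_{a_1})\cdots g_n(w_{a_n})\,d^mw .
$$
The empty list gives $\phi$, and $[1,G]=(m-n)[G]$. A function of two variables may also be inserted, and it counts as two entries. Let $x^{\mathbf n}$ be the list containing $n_j$ copies of each $x_j$. For $|\mathbf m|=m$ we have $[x^{\mathbf m}]=m!\,\phi^{(\mathbf m)}$, where $\phi^{(\mathbf m)}$ is the component of [3], with its insertion symmetrized.

Let $G_p$ be $G$ with $g_p$ deleted, and set
$$
\delta(g,h)=\frac{g(w)h(w')-h(w)g(w')}{w-w'} .
$$
For $(y,h)=(z_i,-k_ix_i)$ or $(\Lambda_l,w^l)$, differentiation under the integral gives
$$
b^2\partial_y[G]=[h,G]+\sum_p[hg_p+b^2\partial_yg_p,\,G_p]. \tag{2.2}
$$
Integration by parts in the variable carrying an extra entry $g$ gives
$$
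\Big[b^2g'+\big(V'+\sum_jk_jx_j\big)g,\;G\Big]=[\delta(g,1),G]+\sum_p[\delta(g,g_p),G_p]. \tag{2.3}
$$
The right side comes from the terms $2g(w_a)/(w_a-w_{a'})$, symmetrized in $a$ and $a'$. The first bracket collects the variables $w_{a'}$ that carry no entry.

We will use the following elementary formulas, where $i\ne j$ and $g$ is a polynomial:
$$
x_ix_j=\frac{x_i-x_j}{z_{ij}},\qquad \delta(x_i,x_j)=-\frac{(x_i-x_j)\otimes(x_i-x_j)}{z_{ij}}, \tag{2.4}
$$
$$
gx_i=g(z_i)\,x_i+\cdots,\qquad \delta(x_i,g)=-g(z_i)\,x_i\otimes x_i+\cdots. \tag{2.5}
$$
In each omitted term of (2.5), at least one factor $x_i$ is replaced by a polynomial of degree less than $\deg g$. In particular, $\delta(x_i,1)=-x_i\otimes x_i$.

Suppose that $G$ consists of $x^{\mathbf n}$ and some monomials, and let $G'$ be $G$ with one copy of $x_i$ deleted. For $y=z_i$, formula (2.2) contains the term $n_i(b^2-k_i)[x_i^2,G']$. We eliminate it using (2.3) with $g=x_i$ and the list $G'$, and obtain
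$$
\begin{aligned}
b^2\partial_i[G]={}&-(k_i-n_i)[x_i,G]+n_i\Big[V'x_i+\sum_{j\ne i}k_jx_ix_j,\;G'\Big]\\
&-\sum_{p:\,g_p\neq x_i}\Big(k_i[x_ig_p,G_p]+n_i[\delta(x_i,g_p),G'_p]\Big).
\end{aligned}\tag{2.6}
$$
The factor $k_i-n_i$ suggests the normalization
$$
c_{\mathbf n}=(-1)^{|\mathbf n|}\prod_jk_j(k_j-1)\cdots(k_j-n_j+1). \tag{2.7}
$$

### 2.2 Degree 1

Let $V=\Lambda w$ and $\nu_i=n_i(k_i-n_i+1)$. Define differential operators by $D_{\mathbf 0}=1$ and
$$
D_{\mathbf n+\mathbf e_i}=(b^2\partial_i-n_i\Lambda)D_{\mathbf n}+\sum_{j\ne i}\frac{1}{z_{ij}}\Big(\nu_iD_{\mathbf n-\mathbf e_i+\mathbf e_j}+\nu_jD_{\mathbf n+\mathbf e_i-\mathbf e_j}-(n_ik_j+n_jk_i-2n_in_j)D_{\mathbf n}\Big). \tag{2.8}
$$

**Theorem 1.** *The recursion (2.8) is consistent, and $D_{\mathbf n}=b^{2|\mathbf n|}\partial^{\mathbf n}+$ terms of lower order. For all $m$, $\Gamma$ and $\mathbf n$,*
$$
c_{\mathbf n}\,[x^{\mathbf n}]=D_{\mathbf n}\phi .
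$$
*In particular, $m!\,c_{\mathbf m}\,\phi^{(\mathbf m)}=D_{\mathbf m}\phi$ whenever $|\mathbf m|=m$.*

*Proof.* Let $H,X,Y$ be the standard generators of $sl(2)$, and $\Omega_{ij}=\frac12H_iH_j+X_iY_j+Y_iX_j$. On the tensor product of the Verma modules of weights $k_j$, with highest vector $v$, consider
$$
\nabla_i=b^2\partial_i+Y_i+\frac\Lambda2(k_i-H_i)-\sum_{j\ne i}\frac{\Omega_{ij}-k_ik_j/2}{z_{ij}} .
$$
Up to a scalar gauge transformation, these are the KZ operators for the element $Y-\Lambda H/2$, so they commute. Moreover, $\nabla^{\mathbf n}v=Y^{\mathbf n}v+$ terms of lower height. Hence there is a unique differential operator which sends $v$ to $Y^{\mathbf n}v$ once each $b^2\partial_i$ is replaced by $\nabla_i$. It has the stated leading term. Computing $\nabla_iY^{\mathbf n}v$ shows that these operators obey (2.8), which proves consistency.

Now put $T_{\mathbf n}=[x^{\mathbf n}]$. By (2.4) and (2.6),
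$$
\begin{aligned}
b^2\partial_iT_{\mathbf n}={}&-(k_i-n_i)T_{\mathbf n+\mathbf e_i}+n_i\Lambda T_{\mathbf n}+\sum_{j\neq i}\frac{n_ik_j+n_jk_i-2n_in_j}{z_{ij}}\,T_{\mathbf n}\\
&-\sum_{j\ne i}\frac{n_i(k_j-n_j)T_{\mathbf n-\mathbf e_i+\mathbf e_j}+n_j(k_i-n_i)T_{\mathbf n+\mathbf e_i-\mathbf e_j}}{z_{ij}} .
\end{aligned}
$$
Multiply by $c_{\mathbf n}$ and use
$$
c_{\mathbf n+\mathbf e_i}=-(k_i-n_i)c_{\mathbf n},\qquad n_i(k_j-n_j)c_{\mathbf n}=\nu_i\,c_{\mathbf n-\mathbf e_i+\mathbf e_j}.
$$
The functions $c_{\mathbf n}T_{\mathbf n}$ then satisfy (2.8), with initial value $\phi$. $\square$

**Height 2.** The recursion gives
$$
D_{\mathbf e_i+\mathbf e_j}=b^4\partial_i\partial_j+b^2\frac{k_j\partial_i-k_i\partial_j}{z_{ij}},\qquad
D_{2\mathbf e_i}=b^4\partial_i^2-b^2\Lambda\partial_i-b^2\sum_{j\ne i}\frac{k_j\partial_i-k_i\partial_j}{z_{ij}} .
$$
These agree with Theorem 1 of [3] up to an overall sign.

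**Degenerate fields.** The factor $c_{\mathbf m}$ is nonzero exactly when $Y^{\mathbf m}v$ survives in the tensor product of irreducible modules. It cannot be dropped, since for $k_j=0$ the function $\phi$ does not depend on $z_j$. If $k_i$ is a non-negative integer, Theorem 1 also gives the scalar equation $D_{(k_i+1)\mathbf e_i}\phi=0$. For $k_i=1$ this is the BPZ equation.

The triangularity used in the proof is a differential analogue of the cyclicity of the highest vector for the Gaudin algebra with a principal nilpotent parameter [21].

### 2.3 Degree $r>1$

Call a list *standard* if it consists of $x^{\mathbf n}$ and monomials $w^l$ with $0\le l\le r-1$. The components of the confluent KZ solutions of [6], with an irregular point at infinity, are brackets of standard lists with $m$ entries.

**Theorem 2.** *For every standard list $G$ with $n$ entries there is a differential operator $D_G$ in $z_1,\dots,z_N,\Lambda_1,\dots,\Lambda_{r-1}$, of order at most $n$ and independent of $\Gamma$, such that*
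$$
c_{\mathbf n}[G]=D_G\,\phi .
$$
*Its coefficients are polynomials in $b^2$, $m$, $k_j$, $z_j$, $z_{ij}^{-1}$, $\Lambda_l$ and $\Lambda_r^{-1}$.*

*Proof.* Let $d$ be the total degree of the monomials in $G$, and call $(n,d)$ the type of $G$. We claim that
$$
b^2\partial_i[G]=-(k_i-n_i)[x_i,G]+R,\qquad b^2\partial_{\Lambda_l}[G]=[w^l,G]+R'\quad(1\le l<r), \tag{2.9}
$$
where the remainders have two properties.

1. $R$ is a combination of standard brackets with $n$ entries. $R'$ is a combination of such brackets and of standard brackets of type $(n+1,d')$ with $d'<d+l$.
2. In each term, at most one multiplicity $n_j$ increases. It increases by one, and the coefficient is then divisible by $k_j-n_j$.

For $R$ we insert (2.4) and (2.5) into (2.6). The terms that exchange $x_i$ and $x_j$ are those in the proof of Theorem 1. The only other way to raise a multiplicity is to convert an entry $w^l$ into $x_i$, and this has coefficient $-(k_i-n_i)z_i^l$.

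For $R'$ we use (2.2). After applying (2.5), the only nonstandard entries are monomials $w^{l+l'}$ with $l+l'\ge r$, arising from $g_p=w^{l'}$. Write $w^{l+l'}=gV'+h$, where $\deg g=l+l'-r+1\le r-1$ and $\deg h<r-1$. Eliminate $[gV',G_p]$ using (2.3). All the resulting brackets are standard, because $\delta(g,w^{l''})$ has degree at most $r-2$ in each variable. Only $[\delta(g,1),G_p]$ has $n+1$ entries, and its degree is at most $d+l-r$. By (2.5), the term that raises $n_j$ has coefficient $-(k_j-n_j)g(z_j)$. This proves the claim.

Multiply (2.9) by $c_{\mathbf n}$. By property 2, each term of a remainder becomes a polynomial multiple of a bracket carrying its own normalization (2.7). We now induct on the type, in lexicographic order. An entry $1$ is removed using $[1,G]=(m-n)[G]$. An entry $w^l$ with $l\geq1$ is removed using the second identity in (2.9). If there are no monomials, we use the first identity. Each entry costs at most one derivative. $\square$

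## 3 Toda blocks and KZ equations

In this section we define the blocks for a simple Lie algebra, relate them to the KZ equations, and state the main theorem.

### 3.1 The equations

Let $\alpha_i$ be the simple roots of $\mathfrak g$ and $\rho$ the Weyl vector. Short roots have square length $2$. Fix $\beta=\sum\beta_i\alpha_i$ with $\beta_i\in\mathbb Z_{\ge0}$, of height $m=\sum\beta_i$. Let $W\ne0$ be the subspace of weight $\sum\lambda_j-\beta$ in the tensor product $L_{\lambda_1}\otimes\dots\otimes L_{\lambda_N}$ of irreducible highest weight modules. For $\mu$ in the Cartan subalgebra, the irregular KZ equations on $W$ are
$$
\kappa\,\partial_j\psi=\Big(\mu^{(j)}+\sum_{l\ne j}\frac{\Omega_{jl}}{z_j-z_l}\Big)\psi . \tag{3.1}
$$
The case of [3] is $\mathfrak g=sl(2)$, $\kappa=-b^2$ and $\mu=\Lambda H/2$.

Call $\lambda$ *non-resonant* if
$$
(\lambda+\rho,\alpha)-\tfrac n2(\alpha,\alpha)\notin\kappa\mathbb Z\quad\text{for all positive roots }\alpha\text{ and all }n\ge1\text{ with }n\alpha\le\beta. \tag{3.2}
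$$
We make three assumptions.

**(H1)** $\kappa\in\mathbb C\setminus\mathbb Q$.

**(H2)** The numbers $\alpha_i(\mu)$ lie strictly on one side of a real line through $0$. The numbers $\gamma(\mu)$, for $0\le\gamma\le\beta$ in the root lattice, are distinct.

**(H3)** Each $\lambda_j$ is dominant integral or non-resonant, and one of the following holds:

- (a) at least two of the $\lambda_j$ are non-resonant;
- (b) all $\lambda_j$ are dominant integral, and the points can be divided into three groups $R_0,R_1,R_2$ with $\sum_{j\in R_s}(\lambda_j,\alpha_i^\vee)\ge2\beta_i$ for all $i$ and $s$;
- (c) $\mathfrak g=sl(2)$.

Under (H1), a dominant integral weight with $(\lambda,\alpha_i^\vee)\ge\beta_i$ for all $i$ is non-resonant. So (a) also covers many configurations of degenerate fields alone.

Put $\theta(\gamma)=\gamma(\mu)/\kappa$. Rotating the $z$-plane multiplies $\mu$ by a phase. By (H2) we may therefore assume that $\operatorname{Re}\theta(\alpha_i)>0$, and that the numbers $\operatorname{Re}\theta(\gamma)$ for $0\le\gamma\le\beta$ are distinct.

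### 3.2 The contours

Attach to each screening variable $w_a$ a simple root $\sigma_a$, its colour, so that $\sum\sigma_a=\beta$. Put
$$
A=\prod_ae^{-\theta(\sigma_a)w_a}\prod_{a<a'}(w_a-w_{a'})^{(\sigma_a,\sigma_{a'})/\kappa}\prod_{a,j}(w_a-z_j)^{-(\sigma_a,\lambda_j)/\kappa},
$$
$$
\phi_0=\prod_je^{\lambda_j(\mu)z_j/\kappa}\prod_{j<l}(z_j-z_l)^{(\lambda_j,\lambda_l)/\kappa}.
$$

For a word $I=(i_1,\dots,i_s)$ write $F_I=F_{i_1}\cdots F_{i_s}$, where for now the $F_i$ are free symbols. Let $\widetilde W$ have as basis the expressions $F_{I_1}v_1\otimes\dots\otimes F_{I_N}v_N$ of total weight $\beta$. It is the direct sum of *sectors*, labelled by the weights $(\gamma_1,\dots,\gamma_N)$ of the $N$ words. A subspace is *graded* if it is the sum of its intersections with the sectors.

A *chamber* is a region in which the numbers $\operatorname{Im}z_j$ are distinct and have a fixed order. Let $C(z,\varepsilon)$ be the counterclockwise boundary of the $\varepsilon$-neighbourhood of the ray $z+\mathbb R_{\ge0}$. For a basis element of $\widetilde W$, integrate the variables of the word $I_j$ over loops $C(z_j,\varepsilon)$ of small distinct widths, with the leftmost letter outermost. We say that these variables, and $z_j$ itself, *belong to* $j$.

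We fix the branch of $A$ by taking principal values as follows. For two points belonging to the same $j$, we use powers of (inner point $-$ outer point). For $y$ belonging to $j$ and $y'$ belonging to $l>j$, we use powers of $y'-y$. Relabelling the points only multiplies the integrals in each sector by a nonzero constant.

Extending linearly, we obtain a cycle for each $u\in\widetilde W$. Its *Toda block* is
$$
\mathcal F(u)=\phi_0\int_uA\,d^mw .
$$
The integral converges for all $\kappa\neq0$ and all weights, since the contours stay a positive distance from the singularities.

Let $e_i,f_i$ be Chevalley generators, normalized so that $[e_i,f_i]$ acts on weight $\lambda$ by $(\alpha_i,\lambda)$. Write $f_a$ for the generator of colour $\sigma_a$. For a set $S$ of screening variables, the weight function of [1] is
$$
\omega_S=\sum\ \bigotimes_{j=1}^N\frac{f_{a_1}\cdots f_{a_s}v_j}{(w_{a_1}-w_{a_2})\cdots(w_{a_{s-1}}-w_{a_s})(w_{a_s}-z_j)} .
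$$
The sum runs over all distributions of $S$ into $N$ ordered lists, and $(a_1,\dots,a_s)$ denotes the $j$th list. Let $\omega$ be the weight function of all $m$ variables. By Theorem 3.1 of [5],
$$
\psi(u)=\phi_0\int_uA\,\omega\,d^mw
$$
solves (3.1). That theorem rests on an identity of differential forms, so it applies to our contours, on which $A$ decays exponentially.

**Lemma 1.** *We have $\mathcal F(u)=\xi_0(\psi(u))$ for all $u$, where $\xi_0\in W^*$ is defined by*
$$
\xi_0(\psi)\;v_1\otimes\dots\otimes v_N=(-1)^m\sum_{I}\frac{e_{i_1}\cdots e_{i_m}\,\psi}{\prod_{p=1}^m(\alpha_{i_p}+\dots+\alpha_{i_m})(\mu)} ,
$$
*and $I$ runs over the words of weight $\beta$.*

The proof is in Appendix A.

### 3.3 The main theorem

**Theorem 3.** *Assume (H1)–(H3), and fix a chamber.*

**1)** *The Toda blocks $\mathcal F(u)$ span a space of dimension $\dim W$. Every solution of (3.1) is of the form $\psi(u)$.*

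**2)** *For each $\xi\in W^*$ there is a differential operator $D_\xi$ in $z_1,\dots,z_N$, with rational coefficients and of order less than $\dim W$, such that*
$$
\xi(\psi(u))=D_\xi\,\mathcal F(u)\qquad\text{for all }u .
$$

**3)** *The connection (3.1) is irreducible over $\mathbb C(z_1,\dots,z_N)$. Consequently 2) remains true when $\mathcal F$ is replaced by any nonzero component of $\psi$.*

## 4 Wall crossing and the quantum group

In this section we prove Theorem 3. For a covector $\xi\in W^*\otimes\mathbb C[z]$, define its space of relations by
$$
\mathcal N_\xi=\{u\in\widetilde W:\ \xi(\psi(u))\equiv0\text{ in the chamber}\}.
$$
We show that $\mathcal N_\xi$ is graded and invariant under the $R$-matrix. We then classify the subspaces with these properties.

### 4.1 The quantum group

Put $q^x=e^{\mathrm i\pi x/\kappa}$. By (H1), $q$ is not a root of unity. We normalize the generators of $U_q(\mathfrak g)$ by $[E_i,F_{i'}]=\delta_{ii'}(K_i-K_i^{-1})$, where $K_i$ acts on weight $\lambda$ by $q^{(\alpha_i,\lambda)}$. Let $U^\pm$ be the subalgebras generated by the $E_i$ and by the $F_i$, and let $L^q_\lambda$ be the irreducible highest weight module. It carries a nondegenerate symmetric form for which $E_i$ and $F_i$ are adjoint.

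We use three standard facts.

**(Q1)** The algebra $U^-$ has no zero divisors and has the same graded dimension as $U(\mathfrak n_-)$. If $\lambda$ satisfies (3.2) and $\gamma\le\beta$, then $x\mapsto xv_\lambda$ maps $U^-_\gamma$ bijectively onto the subspace of $L^q_\lambda$ of weight $\lambda-\gamma$. The last statement follows from the quantum Shapovalov determinant [22].

**(Q2)** If $\lambda$ is dominant integral, then $L^q_\lambda$ has the same character as $L_\lambda$ [23].

**(Q3)** Put $\Delta_\pm(F_i)=F_i\otimes1+K_i^{\mp1}\otimes F_i$. The quasi-$R$-matrix $\Theta=\sum_{\gamma\geq0}\Theta_\gamma$ has $\Theta_0=1$ and $\Theta_\gamma\in U^+_\gamma\otimes U^-_\gamma$, and satisfies $\Delta_+(F_i)\Theta=\Theta\Delta_-(F_i)$ [24, §§7.1, 8.30].

Solving (Q3) in low degrees gives $\Theta_{\alpha_i}=-X_i$, where $X_i=E_i\otimes F_i$. For $i\ne i'$ with $(\alpha_i,\alpha_{i'})\ne0$, put $t=q^{(\alpha_i,\alpha_{i'})}$. Then it also gives
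$$
(t-t^{-1})\Theta_{\alpha_i+\alpha_{i'}}=Q_{ii'}-t^{-1}(X_iX_{i'}+X_{i'}X_i),\qquad
Q_{ii'}=E_iE_{i'}\otimes F_{i'}F_i+E_{i'}E_i\otimes F_iF_{i'} . \tag{4.1}
$$

Let $W_q$ be the subspace of $\bigotimes_jL^q_{\lambda_j}$ of weight $\sum\lambda_j-\beta$, and let $\operatorname{pr}:\widetilde W\to W_q$ be the natural surjection. Condition (3.2) also makes the classical Shapovalov form nondegenerate in degrees $\gamma\le\beta$. Hence (Q1) and (Q2) give $\dim W_q=\dim W$. A superscript $jl$ indicates that an operator acts in the tensor factors $j$ and $l$.

### 4.2 Relations among blocks

**Lemma 2.** *The subspace $\mathcal N_\xi$ is graded.*

*Proof.* Let $u$ lie in the sector $(\gamma_1,\dots,\gamma_N)$. Shifting each variable by the point to which it belongs gives
$$
\xi(\psi(u))=\phi_0\,e^{-\sum_j\theta(\gamma_j)z_j}\,g_u(z).
$$
The function $g_u$ is holomorphic in the chamber. It grows at most polynomially as long as the differences $|\operatorname{Im}(z_j-z_l)|$ are bounded below.

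Fix $z^0$ in the chamber, and put $z=z^0+\zeta p$ with $\operatorname{Im}\zeta\ge0$. Here the $p_j$ are real and ordered in the same way as the $\operatorname{Im}z_j^0$. For generic $p$, the exponents $s=\sum_jp_j\theta(\gamma_j)$ of different sectors have different real parts. An element of $\mathcal N_\xi$ thus gives a relation $\sum_se^{-s\zeta}g_s(\zeta)=0$, with each $g_s$ polynomially bounded on the closed upper half-plane.

Suppose some $g_s$ is nonzero, and among these take the one with least $\operatorname{Re}s$. The relation forces it to decay exponentially as $\zeta\to+\infty$. Dividing it by a power of $\zeta+\mathrm i$ gives a nonzero bounded holomorphic function $g$ with
$$
\int_{\mathbb R}\frac{\log|g(x)|}{1+x^2}\,dx=-\infty .
$$
This is impossible [25, Ch. III]. So every sector contributes zero at $z^0$, and $z^0$ was arbitrary. $\square$

**Lemma 3.** *The subspace $\mathcal N_\xi$ does not depend on the chamber, and $\operatorname{pr}(\mathcal N_\xi)$ is invariant under all $\Theta_\gamma^{jl}$ with $j\ne l$.*

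*Proof.* By Lemma 2, relabelling the points does not change $\mathcal N_\xi$. So it suffices to consider two chambers that are adjacent along the wall $\operatorname{Im}z_1=\operatorname{Im}z_2$. We cross the wall at a point with $\operatorname{Re}z_1<\operatorname{Re}z_2$, and label the sides by the sign of $\operatorname{Im}(z_1-z_2)$.

For a basis element of $\widetilde W$, widen the loops of $I_1$ so that they also enclose $z_2$ and the loops of $I_2$. Our branch prescription still makes sense, and the resulting integral is holomorphic across the wall.

On either side of the wall, split each wide loop into a thin loop around $z_1$ and a thin loop around $z_2$, beginning with the innermost. This is allowed by Cauchy's theorem and the decay at infinity. On the thin loop around $z_1$, the branch agrees with our prescription. On the thin loop around $z_2$, the variable $w$ meets each point $y$ already belonging to $1$ through a factor
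$$
(y-w)^x=e^{\pm\mathrm i\pi x}(w-y)^x .
$$
If $w$ has colour $\alpha_i$ and the current weight at point $1$ is $\lambda$, these exponents add up to $-(\alpha_i,\lambda)/\kappa$. So splitting one loop amounts to applying $\Delta_\pm(F_i)$.

The widened cycle of $u$ therefore equals the cycle of $T_\pm u$ on the side $\pm$, where
$$
T_\pm(F_Iv_1\otimes u')=\Delta_\pm(F_I)(v_1\otimes u').
$$
Each $T_\pm$ is the identity plus terms that move letters from point $1$ to point $2$, so it is invertible. By analytic continuation, $S=T_+T_-^{-1}$ maps $\mathcal N^-_\xi$ onto $\mathcal N^+_\xi$.

Write $S=1+\sum_{\gamma>0}S_\gamma$, where $S_\gamma$ moves weight $\gamma$. Let $u\in\mathcal N_\xi^-$ lie in one sector. Since $\mathcal N_\xi^+$ is graded, it contains $u$ and every $S_\gamma u$. The two spaces have the same dimension, so they coincide and are invariant under all $S_\gamma$.

Finally, $\Theta$ fixes every vector $v_1\otimes u'$. Hence (Q3) gives $\Theta\operatorname{pr}T_-=\operatorname{pr}T_+$, and so $\operatorname{pr}S_\gamma=\Theta^{12}_\gamma\operatorname{pr}$. Every ordered pair of points occurs in this way at some wall. $\square$

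### 4.3 Invariant subspaces

We first single out a vector
$$
u_0=\bigotimes_j\prod_iF_i^{\,n_{ji}}v_j\in W_q
$$
with two properties. The distinct colours present at any one point are mutually orthogonal, and
$$
(\lambda_j,\alpha_i)-\tfrac s2(\alpha_i,\alpha_i)\notin\kappa\mathbb Z\qquad\text{for }0\le s<n_{ji}. \tag{4.2}
$$
Such a vector is nonzero and spans its sector of $W_q$.

To construct it, recall that the Dynkin diagram is a tree. The simple roots therefore split into two classes, each consisting of mutually orthogonal roots.

- In case (a), put one class at each of two non-resonant points. Then (4.2) follows from (3.2).
- In case (b), distribute one class over $R_1$ and the other over $R_2$, with $n_{ji}\le(\lambda_j,\alpha_i^\vee)$. Then (4.2) follows from (H1).
- In case (c), take any nonzero monomial vector.

**Lemma 4.** *Let $P\subset W_q$ be a nonzero graded subspace invariant under all $\Theta^{jl}_\gamma$. Then $P=W_q$.*

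*Proof.* By (4.1), $P$ is invariant under all $X_i^{jl}$ and $Q_{ii'}^{jl}$. The adjoint of $X_i^{jl}$ is $X_i^{lj}$, so the orthogonal complement $P^\perp$ is graded and invariant under all $X_i^{jl}$. We will use the following consequence of the irreducibility of $L^q_{\lambda_l}$: if $u\neq0$ lies in a sector with $\gamma_l\ne0$, then $E_i^{(l)}u\ne0$ for some $i$.

**Case (a).** Let $\lambda_1$ and $\lambda_2$ be non-resonant. By (Q1), each $F_i^{(1)}$ is injective in the degrees that occur. Applying operators $X_i^{l1}$, we can therefore move all letters to point $1$ without reaching zero. Thus every nonzero graded subspace invariant under the $X_i^{jl}$ meets the sector $(\beta,0,\dots,0)$. It suffices to prove that $P$ contains this whole sector, because then $P^\perp=0$.

For $j=1,2$ put
$$
P_j=\{x\in U^-_\beta:\ x^{(j)}(v_1\otimes\dots\otimes v_N)\in P\}.
$$
We know that $P_1\ne0$. Define a bilinear form $B$ on $U^-_\beta$ by $E_Ixv_1=B(F_I,x)v_1$. It is well defined because $F_i\mapsto E_i$ is an algebra isomorphism, and it is nondegenerate by (Q1). Let
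$$
P_1^\circ=\{y\in U^-_\beta:B(y,P_1)=0\},
$$
a subspace of codimension $\dim P_1$.

The product $X^{12}_{i_1}\cdots X^{12}_{i_m}$ sends $x\in P_1$ to $B(F_I,x)F_I\in P_2$. So every word $F_I$ lies in $P_1^\circ$ or in $P_2$. Since the words span $U^-_\beta$, we get $U^-_\beta=P_1^\circ+P_2$, and hence $\dim P_2\ge\dim P_1$. Exchanging the two points gives the reverse inequality. Therefore
$$
U^-_\beta=P_1^\circ\oplus P_2 .
$$
Every word is nonzero, so it lies in exactly one summand. At least one word lies in $P_2$, because $P_1\neq0$.

Let $I'$ be obtained from $I$ by exchanging two adjacent letters $i,i'$. Suppose that $F_I\in P_2$ and $F_{I'}\in P_1^\circ$. Then $F_I\ne F_{I'}$, so the two letters are distinct and not orthogonal. In the product above, replace $X_iX_{i'}$ by $Q_{ii'}$. The new operator sends $x\in P_1$ to
$$
B(F_I,x)F_{I'}+B(F_{I'},x)F_I=B(F_I,x)F_{I'}\in P_2 .
$$
As $F_I\notin P_1^\circ$, we can choose $x$ with $B(F_I,x)\ne0$. This gives $F_{I'}\in P_2$, a contradiction.

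Adjacent exchanges connect all words of weight $\beta$. Hence $P_2=U^-_\beta$, and by dimension $P_1=U^-_\beta$.

**Case (b).** Let $u\ne0$ lie in one sector, with $E_i^{(l)}u\ne0$ for some $l\notin R_0$. Fewer than $\beta_i$ letters of colour $i$ lie in $R_0$, so
$$
\sum_{j\in R_0}(\lambda_j-\gamma_j,\alpha_i^\vee)\ge2\beta_i-2(\beta_i-1)>0 .
$$
Some $j\in R_0$ thus has $(\lambda_j-\gamma_j,\alpha_i^\vee)>0$. The operator $F_i^{(j)}$ is injective on that weight space, so $X_i^{lj}u\ne0$. Repeating this moves all letters into $R_0$.

Now remove the letters from $R_0$ one at a time, each time choosing an $E_i^{(l)}$ that acts nontrivially. Place each letter at a point $j$ whose quota $n_{ji}$ is not yet filled. The letters placed at any one point commute, so the result is a nonzero multiple of $u_0$.

Thus $P$ contains $u_0$, and so does $P^\perp$ unless it is zero. Since $u_0$ spans its sector, it has nonzero norm. Hence $P^\perp=0$.

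**Case (c).** The sectors have dimension at most one. An operator $X^{jl}$ between two nonzero sectors is nonzero, and such moves connect all nonzero sectors. $\square$

**Lemma 5.** *All basis elements of $\widetilde W$ in the sector of $u_0$ have the same Toda block, and this block is nonzero.*

The proof is an evaluation of Selberg integrals and is given in Appendix A.

### 4.4 Proof of Theorem 3

Suppose that $\operatorname{pr}(\mathcal N_{\xi_0})\ne0$. By Lemmas 2–4 it equals $W_q$. So $\mathcal N_{\xi_0}$ contains an element $u$ in the sector of $u_0$ with $\operatorname{pr}u=u_0$. Every basis element of that sector projects to $u_0$, so the coefficients of $u$ add up to $1$. Lemma 5 then gives $\mathcal F(u)\ne0$, contradicting Lemma 1.

Hence $\mathcal N_{\xi_0}\subset\ker\operatorname{pr}$, and the Toda blocks span a space of dimension at least $\dim W_q=\dim W$. By Lemma 1, they are images under $\xi_0$ of solutions of (3.1), and the solution space has dimension $\dim W$. This proves 1). It also shows that
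$$
\ker\psi=\mathcal N_{\xi_0}=\ker\operatorname{pr}.
$$

Now let $\xi\in W^*\otimes\mathbb C[z]$ be any nonzero covector. Then $\mathcal N_\xi$ contains $\ker\operatorname{pr}$. It is not all of $\widetilde W$, because the solutions span $W$ at every point. Lemmas 2–4 force $\mathcal N_\xi=\ker\operatorname{pr}$, so $\xi$ annihilates no nonzero solution.

A proper nonzero subconnection over $\mathbb C(z)$ would be annihilated by some such $\xi$. It would also have a nonzero horizontal section near a generic point. This is impossible, so the connection is irreducible, and so is its dual.

Finally, (3.1) gives $(\kappa\partial)^{\mathbf a}\xi(\psi)=\xi_{\mathbf a}(\psi)$ for rational covectors $\xi_{\mathbf a}$. The $\mathbb C(z)$-span of those with $|\mathbf a|\le d$ grows strictly with $d$ until it is a subconnection of the dual. So it is the whole dual space for $d=\dim W-1$. Taking $\xi=\xi_0$ proves 2), and taking general $\xi$ completes 3). $\square$

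## 5 Applications

### 5.1 Counting conformal blocks

Take $\mathfrak g=sl(2)$, non-negative integers $k_j$, $\Lambda\ne0$ and $b^2\notin\mathbb Q$. By Theorem 3, the Liouville blocks of height $m$ over the contours of Section 3.2 span a space whose dimension is the coefficient of $y^m$ in
$$
\prod_{j=1}^N(1+y+\dots+y^{k_j}).
$$
Summing over heights gives $\prod_j(k_j+1)$. This is the number of blocks expected in [3] for arbitrary spins. Here it is obtained from linear independence of the functions themselves, without counting critical points.

### 5.2 Rational levels

**Corollary.** *Fix weights and $\mu$ for which (H1)–(H3) hold at one value of $\kappa$. Then for all but finitely many $\kappa\in\mathbb C^*$, rational values included, every solution $\psi$ of (3.1) is obtained from $\xi_0(\psi)$ by differential operators of order less than $\dim W$. At fixed $\kappa$ satisfying (H1) and (H3), the same holds for all $\mu$ in a dense Zariski open set.*

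*Proof.* For $\xi=\xi_0$, the covectors $\xi_{\mathbf a}$ are polynomial in $\kappa$ and rational in $z$ and $\mu$. By Theorem 3, one of their maximal minors is nonzero. $\square$

### 5.3 The order of the operators

Translation invariance makes $\sum_j\partial_j\mathcal F$ a constant multiple of $\mathcal F$. So if operators of order at most $d$ suffice in Theorem 3, then
$$
\binom{d+N-1}{N-1}\ge\dim W .
$$
For $sl(2)$ with $N\ge2$ non-resonant weights, $\dim W=\binom{m+N-1}{N-1}$. The order $m$ in Theorem 1 is therefore optimal.

For any $\mathfrak g$ and $N=2$, the inequality shows that the bound $\dim W-1$ in Theorem 3 is attained. For example, $sl(3)$ with two non-resonant weights and $\beta=\alpha_1+\alpha_2$ has $\dim W=6$. It requires order five at height two. Thus the reconstruction asserted by the conjecture of [3] extends to higher rank, but its bound on the order does not.

### 5.4 The assumptions on the weights

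We do not claim that (H3) is optimal, but irreducibility requires some condition of this kind. Let $L$ be finite-dimensional, and let $W$ be the zero weight space of $L\otimes L^*$. It consists of the weight-preserving endomorphisms of $L$. Transposition with respect to the contravariant form commutes with $\Omega_{12}$, $\mu^{(1)}$ and $\mu^{(2)}$. If $L$ has a weight of multiplicity greater than one, the connection therefore splits into nonzero symmetric and antisymmetric parts.

We leave open the classification of all reducible cases, and the extension of Theorem 3 to degree $r>1$.

## Appendix A. Proofs of Lemmas 1 and 5

**Proof of Lemma 1.** We first recall the identity of [1]
$$
\sum_ie_i\,\omega_S=\sum_{a\in S}\Big(\sum_j\frac{(\sigma_a,\lambda_j)}{w_a-z_j}-\sum_{a'\in S\setminus a}\frac{(\sigma_a,\sigma_{a'})}{w_a-w_{a'}}\Big)\omega_{S\setminus a}. \tag{A.1}
$$
To verify it, fix $a$ and a term of $\omega_{S\setminus a}$. Let $y_1,\dots,y_s$ be the variables in its $j$th list, with colours $\tau_1,\dots,\tau_s$, and put $y_{s+1}=z_j$. Inserting $w_a$ before $y_p$ multiplies the rational function by
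$$
\frac1{w_a-y_p}-\frac1{w_a-y_{p-1}},
$$
with the second term absent for $p=1$. Removing $f_a$ by a commutator contributes the factor $(\sigma_a,\lambda_j-\tau_p-\dots-\tau_s)$. Summation by parts over $p$, followed by summation over $j$, gives (A.1).

Put $\psi_\gamma=\sum_T\int_uA\,\omega_T\,d^mw$, where $T$ runs over the sets of variables of total colour $\gamma$. Since $\omega_T$ does not depend on $w_a$ for $a\notin T$, we have
$$
\int_u\sum_{a\notin T}\partial_{w_a}(A\,\omega_T)\,d^mw=0,\qquad \partial_{w_a}(A\,\omega_T)=A\,\omega_T\,\partial_{w_a}\log A .
$$
The interactions among the variables outside $T$ cancel in pairs. Comparing the remaining terms with (A.1) gives
$$
\sum_ie_i\,\psi_{\gamma+\alpha_i}=-(\beta-\gamma)(\mu)\,\psi_\gamma .
$$
For $\gamma<\beta$ the coefficient is nonzero by (H2). Since $\phi_0\psi_\beta=\psi(u)$ and $\phi_0\psi_0=\mathcal F(u)\,v_1\otimes\dots\otimes v_N$, iteration proves the lemma. $\square$

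**Proof of Lemma 5.** The function $A$ contains no factor linking variables of orthogonal colours. Their loops can therefore be moved through one another, which proves the first assertion.

Now let the imaginary parts of the $z_j$ separate to infinity within the chamber. Remove the exponential factor and the leading powers of $z_j-z_l$. By dominated convergence, the integral tends to a nonzero constant times a product over $j$ and $i$ of the nested integrals
$$
Z_n=\int\prod_{a=1}^ne^{-\vartheta w_a}(-w_a)^x\prod_{a<a'}(w_a-w_{a'})^{2g}\,d^nw .
$$
Here $w_1$ is innermost, and
$$
n=n_{ji},\qquad\vartheta=\theta(\alpha_i),\qquad x=-\frac{(\lambda_j,\alpha_i)}\kappa,\qquad g=\frac{(\alpha_i,\alpha_i)}{2\kappa}.
$$

To evaluate $Z_n$, first take $\vartheta,x,g$ positive and collapse the loops onto $\mathbb R_{\geq 0}$. If $w_{s+1}$ has $p$ of the $s$ inner variables on its left, the two sides of its loop contribute $2\mathrm i\sin\pi(x+2pg)$. Summing over its position gives
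$$
2\mathrm i\sum_{p=0}^s\sin\pi(x+2pg)=2\mathrm i\,\sin\pi(x+sg)\,\frac{\sin\pi(s+1)g}{\sin\pi g}.
$$
The remaining integral over $0<w_1<\dots<w_n$ is the Laguerre form of Selberg's integral [26]. It equals
$$
\vartheta^{-n(x+1)-n(n-1)g}\prod_{s=0}^{n-1}\frac{\Gamma(x+1+sg)\,\Gamma((s+1)g)}{\Gamma(g)} .
$$
The reflection formula for the gamma function yields
$$
Z_n=\vartheta^{-n(x+1)-n(n-1)g}\prod_{s=0}^{n-1}\frac{-2\pi\mathrm i\;\Gamma(1-g)}{\Gamma(-x-sg)\,\Gamma(1-(s+1)g)} .
$$
By analytic continuation, this holds for all $x$ and $g$ and for $\operatorname{Re}\vartheta>0$. Assumption (H1) gives $g\notin\mathbb Q$, and (4.2) gives $x+sg\notin\mathbb Z$. Hence $Z_n\ne0$. $\square$
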